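\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Monotone waves for bistable delayed equations with unimodal nonlinearities: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the results of Trofimchuk and Volpert on monotone wavefronts of bistable reaction-diffusion equations whose reaction term $g(u,v)$ is unimodal in the delayed variable $v$. When $g(u,\cdot)$ has a minimum, a shooting argument produces a connected family of increasing wavefronts covering all delays. When it has a maximum, a positive Green function produces a unique maximal branch, which either covers all delays or ends where oscillating wavefronts appear. The original theorems also assert that the delay is a continuous parameter on these families. Two examples show that this assertion is false in general, and it is the only one we modify.
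\end{abstract}

\section{Introduction and main results}

This note concerns traveling fronts of the equation
\begin{equation}\label{pde}
u_t(t,x)=u_{xx}(t,x)+g(u(t,x),u(t-\tau,x)),\qquad \tau\ge0,
\end{equation}
with a reaction term that is bistable in the following sense ($g_1,g_2$ are the partial derivatives of $g$).

\medskip
\noindent{\bf (B)} $g\in C^{1,\gamma}((\alpha,\beta)^2)$, the function $F(u):=g(u,u)$ has exactly three zeros $e_1<e_2<e_3$ in $(\alpha,\beta)$, and $g_1<0$, $g_1+g_2<0$ at $(e_1,e_1)$ and $(e_3,e_3)$.
\medskip

After an affine change of $u$ we have $e_1=0$, $e_3=1$. A \emph{wavefront} is a solution $u=\phi(x+ct)$ with $\phi(-\infty)=0$, $\phi(+\infty)=1$. We consider only speeds $c>0$. The profile solves
\begin{equation}\label{ode}
\phi''(t)-c\phi'(t)+g(\Phi(t))=0,\qquad \Phi(t):=(\phi(t),\phi(t-h)),\quad h:=c\tau .
\end{equation}
The wavefront is \emph{monotone} if $\phi'\ge0$, and then $\Phi$ stays in $\triangle:=\{0\le v\le u\le1\}$. A family of wavefronts is \emph{continuous} if the speed and, locally uniformly, the profile depend continuously on the parameter. Bounded solutions of (\ref{ode}) satisfy $\phi'(t)=\int_t^\infty e^{c(t-s)}g(\Phi(s))\,ds$. So if $\phi$ has a limit at $\pm\infty$, this limit is a zero of $F$ and $\phi',\phi''\to0$ there.

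Without delay, it is classical \cite{FM} that there is a monotone wavefront, with a unique speed $c_0>0$ and a unique profile up to translation, provided that

\medskip
\noindent{\bf (I)} $\mathfrak I:=\int_0^1F(u)\,du>0$.
\medskip

When $g_2\ge0$, the delayed problem can be handled by comparison methods \cite{Sch,SZ}. Two non-monotone models were treated by degree theory in \cite{ADG,TV1}. Trofimchuk and Volpert \cite{TV} then studied two general classes.

\medskip
\noindent{\bf (U)} There is $\kappa\in(0,e_2)$ such that $g_2(u,v)$ has the sign of $v-\kappa$. Moreover, $g_1(u,v)<0$ if $0\le v\le u<e_2$ and $v\le\kappa$, while $g(u,0)<0$ on $(e_2,\beta)$ and $g(u,0)>0$ on $(\alpha,0)$.

\medskip
\noindent{\bf (U$^*$)} There is $\kappa\in(e_2,1)$ such that $g_2(u,v)$ has the sign of $\kappa-v$. Moreover, $g_1(u,v)<0$ if $\kappa\le v\le u\le1$, and $g_j\ge g_j(1,1)$ on $\triangle$ for $j=1,2$.
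\medskip

They also assume the following property, which turns out to hold automatically.

\medskip
\noindent{\bf (M)} Every monotone wavefront has $\phi'>0$.
\medskip

Under {\bf (U$^*$)} the numbers $a:=g_1(1,1)$ and $b:=g_2(1,1)$ are negative. Put
\[
\chi(z)=z^2-cz+a+be^{-zh},\qquad \D=\{(c,h):\ \chi \text{ has a negative zero}\}.
\]
The set $\D$ is closed in $(0,\infty)\times[0,\infty)$, and $(c,h)$ is an interior point whenever $\chi(z)>0$ for some $z<0$. Since $\chi(z)$ increases with $c$ for $z<0$,
\begin{equation}\label{up}
(c,h)\in\D,\quad c'>c\quad\Longrightarrow\quad (c',h)\in\operatorname{Int}\D .
\end{equation}
The identity $\chi(-x/c)=x^2/c^2+x+a+be^{x\tau}$ shows that, in the coordinates $(\tau,c)$, the set $\D$ has the form $\{c\le clin(\tau)\}$, with equality on its boundary. Let $\tau_\#$ be the root of $e|b|\tau e^{|a|\tau}=1$. Taking $x=|a|+1/\tau$, we see that $\tau>\tau_\#$ on this boundary.

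Theorem 1.3 of \cite{TV} states that, under {\bf (U)}, there is a continuous family of increasing wavefronts parametrized by $\tau\in[0,\infty)$. Theorem 1.4 of \cite{TV} states that, under {\bf (U$^*$)}, such a family exists on a maximal interval $[0,\tau_*]$ and, if $\tau_*<\infty$, ends on $\partial\D$ next to oscillating wavefronts. \emph{With $\tau$ as the parameter both statements are false}, by Theorem \ref{C} below. We prove them with the parametrization corrected.

\begin{thm}\label{A}
Assume {\bf (B)}, {\bf (I)}, {\bf (U)}. There are a closed connected set $\Gamma\subset[0,\infty)\times(0,\infty)$, which meets every line $\tau=\mathrm{const}\ge0$, and a continuous family of wavefronts $u=\phi_{\tau,c}(x+ct)$ of (\ref{pde}), $(\tau,c)\in\Gamma$, with $\phi_{\tau,c}'>0$. Over any interval of delays on which the speed is unique, $\Gamma$ is the graph of a continuous function $c(\tau)$.
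\end{thm}

\begin{thm}\label{B}
Assume {\bf (B)}, {\bf (I)}, {\bf (U$^*$)}. For each $h\ge0$ there is at most one monotone wavefront $(c(h),\phi_h)$, up to translation. It satisfies $\phi_h'>0$ and $(c(h),h)\in\D$. Let $H\ni0$ be the maximal interval on which it exists, and put $h_*=\sup H$, $\tau(h)=h/c(h)$. Then $h_*>0$, the family is continuous on $H$, and one of the following holds.
\begin{itemize}
\item[(i)] $H=[0,h_*)$ and $\tau(h)\to\infty$ as $h\to h_*\le\infty$. The family covers all delays.
\item[(ii)] $H=[0,h_*]$, $\tau_*:=\tau(h_*)>\tau_\#$ and $c(h_*)=clin(\tau_*)$. The family covers all delays in $[0,\tau_*]$, and there are wavefronts oscillating around $1$ with delays $\tau_j\to\tau_*$ and speeds $c_j\to clin(\tau_*)$.
\end{itemize}
\end{thm}

\begin{thm}\label{C}
(a) There is a smooth $g$ satisfying {\bf (B)}, {\bf (I)}, {\bf (M)}, {\bf (U)} for which no continuous family of monotone wavefronts, parametrized by $\tau$ or by $h$, starts at $\tau=0$ and covers all delays.

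(b) There is a smooth $g$ satisfying {\bf (B)}, {\bf (I)}, {\bf (M)}, {\bf (U$^*$)} for which no such family parametrized by $\tau$ starts at $\tau=0$ and either covers all delays or reaches $\partial\D$.
\end{thm}

The discrepancy with \cite{TV} has two sources (we refer to the arXiv version). First, \cite[Section 5.4]{TV} constructs the branch as a function of $h$ and passes to $\tau$ by the intermediate value theorem. This gives existence for each $\tau$, but not continuity in $\tau$. Second, under {\bf (U)}, the formula for $D_cN_\eps$ in \cite[Lemma 5.5]{TV} omits the delayed value of the corrector on $[T+\eps,T+h]$, and the continuation in $h$ relies on that formula. We do not know whether $\Gamma$ always contains a path covering all delays.

The proofs in \cite{TV} use exponential dichotomies, asymptotic expansions, adjoint equations and a Lyapunov--Schmidt reduction in weighted spaces. None of these is needed here. Theorem \ref{A} is proved in Sections \ref{SU} and \ref{PA} by shooting in $c$. This method is classical for $\tau=0$, and a different shooting scheme was applied to a delayed monostable equation in \cite{KO}. The sign argument at a first critical point is close to \cite[Section 2 and Lemma 3.3]{TV}. For Theorem \ref{B} we keep the idea of continuation in $h$ from \cite{GT,TV}, but base it on the sliding method \cite{BN} and on a positive Green function (Sections \ref{SV}, \ref{PL}, \ref{PB}). Its positivity was found for monostable problems in \cite{TPT} and reproved by a factorization in \cite{HKNT}. Lemma \ref{osc} is a standard type of oscillation result, cf.\ \cite{GT,GL}. Section \ref{SE} contains the examples and is not used elsewhere.

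\section{Two illustrative examples}\label{SE}

Here we prove Theorem \ref{C}. Property {\bf (M)} follows from Lemmas \ref{tri} and \ref{slide} below. For a monotone wavefront, let $p(u)$ and $v(u)$ be the values of $\phi'(t)$ and $\phi(t-h)$ at the moment when $\phi(t)=u$. With $g$ evaluated at $(u,v(u))$, equation (\ref{ode}) gives
\begin{equation}\label{en}
\tfrac12p(u)^2=\int_0^u(cp-g)=\int_u^1(g-cp),\qquad c\int_0^1p=\int_0^1g .
\end{equation}
In particular, $p^2\le2\max_\triangle g$. In both examples $\mathfrak I$ is tiny, so the front starts slowly. As $h$ grows, the curve $v=v(u)$ enters a region where $g$ is larger, and $c$ rises so quickly that $\tau=h/c$ falls. We take $(\alpha,\beta)=(-1,2)$, and all auxiliary functions are smooth.

\subsection{A fold under assumption (U)}

Fix $\rho\ge0$ supported in $[1/8,1/4]$, with $|\rho'|\le1/2$ and $r:=\int\rho>0$. Let $\eps>0$ be small and $\kappa=\eps$. Choose $Q:\R\to[0,2]$, vanishing for $u\le1/2$, such that $F(u)=-u-\rho(u)+Q(u)$ has exactly three zeros $0,e_2,1$, with $F'(1)<0$ and $\int_0^1F=\eps$. (Let $Q$ rise steeply to a value above $1$ and then decrease, with $Q(1)=1$.) Let $S$ be nondecreasing, with $S(v)=0$ for $v\le\kappa$ and $S(v)=1$ for $v\ge\kappa+\eps^2$. Define
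\[
g(u,v)=-u-\rho(u)S(v+\eps^2)+Q(u)S(v)+\eps^2\big[(v-\kappa)^2-(u-\kappa)^2\big].
\]
Then $g(u,u)=F(u)$, $g_2$ has the sign of $v-\kappa$, $g_1(1,1)<0$, and $g_1<0$ whenever $v\le\kappa$. So {\bf (B)}, {\bf (I)}, {\bf (U)} hold.

On $\triangle$ we have $g\le2$, and the last term of $g$ is at most $2\eps^2u$ in modulus. Hence (\ref{en}) shows that every monotone wavefront has $p\le2$, and that $p$ increases and $p\ge u/2$ on $[0,1/2]$. Thus $1/16\le\int_0^1p\le2$. Inserting $p\ge u/2$ and $\int_0^up\le up(u)$ in (\ref{en}), we get
\begin{equation}\label{pb}
p^2\ge(1-2\eps^2+c/2)u^2\ \text{ on }[0,\tfrac12],\qquad p\le(1+\eps^2+2c)u\ \text{ on }[0,\tfrac18].
\end{equation}
Define $\xi$ by $v(\xi)=\kappa$, so that $h=\int_\kappa^\xi du/p$. Since $v'(u)=p(v)/p(u)\ge\eps/8$ while $\eps/2\le v\le1/2$, we have $|v(u)-\kappa|\ge\eps^2$ when $|u-\xi|\ge8\eps$. If $\xi\le3/8$, then $S(v(u))=1$ for $u\ge1/2$, and therefore
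\[
\Big|\,c\int_0^1p-\eps-\int\rho(u)\big(1-S(v(u)+\eps^2)\big)\,du\,\Big|\le\eps^2 .
\]
Together with (\ref{pb}), this has three consequences.
\begin{itemize}
\item If $\xi\le3/8$, then $c\ge\eps/4$ and $h\le2\ln(1/\eps)$, so $\tau\le8\eps^{-1}\ln(1/\eps)$.
\item If $\xi=1/8$, the last integral vanishes. So $c\le32\eps$ and $h\ge(1-o(1))\ln(1/\eps)$ as $\eps\to0$.
\item If $\xi=3/8$, the last integral equals $r$. So $c\ge r/2$ and $h\le(1-2\eps^2+r/4)^{-1/2}\ln(1/\eps)$.
\end{itemize}
Thus, for small $\eps$, every front with $\xi=3/8$ has smaller $h$ and smaller $\tau$ than every front with $\xi=1/8$. On a continuous family that starts at $\tau=0$ and covers all delays, $\xi$ starts at $\kappa$, takes the value $1/8$, and later takes the value $3/8$. So neither $\tau$ nor $h$ can be the parameter. This proves (a).

\subsection{A fold under assumption (U$^*$)}

Let $f(u)=u(1-u)(2u-1)$ and $\kappa=0.8$. Fix $\rho\ge0$ supported in $[0.9,0.95]$ with $r:=\int\rho>0$, and fix $\delta\in(0,r/4800)$. Let $S$ be nonincreasing, with $S(v)=1$ for $v\le0.8$ and $S(v)=0$ for $v\ge0.85$. Choose $Q$ with $Q(0)=Q(1)=0$ and $Q(\kappa)\le\delta$, such that $Q'(v)$ has the sign of $\kappa-v$. Make its descent at $v=1$ so steep that $Q'(v)+\rho(u)S'(v)\ge Q'(1)$ on $[0,1]^2$. Define
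\[
g(u,v)=f(u)+\eps\big[\rho(u)S(v)+Q(v)+\delta u(1-u)\big].
\]
We have $\int_0^1f=0$, $f'<0$ on $[\kappa,1]$, and $g_1-g_1(1,1)=6u(1-u)+\eps[\rho'(u)S(v)+2\delta(1-u)]$. Hence {\bf (B)}, {\bf (I)}, {\bf (U$^*$)} hold for small $\eps>0$. Also $\chi(-2)>0$ for $h\le4$ and small $\eps$, so $h>4$ on $\partial\D$.

By (\ref{en}), every monotone wavefront has $p\le1$ and $p^2\ge u^2(1-u)^2-O(\eps)$. So $p\ge0.04$ on $[0.05,0.95]$, $1/30\le\int_0^1p\le1$, and
\[
c\int_0^1p=\eps\Big[\int\rho(u)S(v(u))\,du+\int_0^1Q(v(u))\,du+\frac\delta6\Big].
\]
In particular, $c\ge\eps\delta/6$. If $h=1/20$, then $v(u)\ge0.85$ on the support of $\rho$, so $c\le60\eps\delta$ and $\tau\ge1/(1200\eps\delta)$. If $h=4$, then $v(u)\le0.8$ there, so $c\ge\eps r$ and $\tau\le4/(\eps r)<1/(1200\eps\delta)$. On a family as in (b), the continuous function $h=\tau c(\tau)$ would take the value $1/20$ and, at a larger delay, the value $4$. This is impossible, and (b) is proved.

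\section{The profile equation under assumption (U)}\label{SU}

The first lemma serves both classes. Put $G=\max_\triangle|g|$, $\ell=\max_\triangle|g_2|$ and $\bar c=\sqrt{G/e_2}$. Under {\bf (U)} we have $g(u,0)<0$ for $0<u\le1$, and $g(u,\cdot)$ decreases up to $\kappa$. Hence
\begin{equation}\label{sgn}
(u,v)\in\triangle,\quad u>0,\quad g(u,v)\ge0\quad\Longrightarrow\quad v>\kappa .
\end{equation}

\begin{lem}\label{est}
Assume {\bf (B)} and either {\bf (U)} or {\bf (U$^*$)}. Let $\phi$ solve (\ref{ode}) on $(-\infty,T)$, $T\le\infty$, with $\phi(-\infty)=\phi'(-\infty)=0$, $\phi'\ge0$ and $\phi\le1$. Then:
\begin{itemize}
\item[(a)] $\phi'\ge c\phi$ as long as $\phi\le e_2$;
\item[(b)] if $c>\bar c$, then $\phi'\ge c\min\{\phi,e_2\}$ on $(-\infty,T)$;
\item[(c)] if $\phi(T-)=1$, then $\mathfrak I\le c(1+\ell\tau)(2c+\sqrt{2G})$.
\end{itemize}
\end{lem}

\begin{proof}
For $0\le v\le u\le e_2$ we have $g(u,v)\le\max\{g(u,0),F(u)\}\le0$ under {\bf (U)}, and $g(u,v)\le F(u)\le0$ under {\bf (U$^*$)}. So $(\phi'-c\phi)'\ge0$, which gives (a). If $c>\bar c$, then $\phi''\ge c^2e_2-G>0$ whenever $\phi'\ge ce_2$, which gives (b). Finally,
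\[
\tfrac12\phi'(t)^2=\int_{-\infty}^t(c\phi'-g(\Phi))\phi'\,ds\le c\sup_{s\le t}\phi'(s)+G,
\]
so $P:=\sup\phi'\le2c+\sqrt{2G}$. Since $g(\Phi)\ge F(\phi)-\ell hP$, the same identity gives $0\le cP+\ell hP-\mathfrak I$ as $t\to T$.
\end{proof}

For the rest of this section assume {\bf (B)} and {\bf (U)}. Changing $g$ outside a neighborhood of $[0,1]^2$, we may suppose that it is Lipschitz on $\R^2$. The next lemma is the usual construction of a strong unstable manifold.

\begin{lem}\label{out}
For $c>0$, $h\ge0$, equation (\ref{ode}) has a solution $\phi(t;c,h)$ on $\R$ with $\phi(-\infty)=\phi'(-\infty)=0$, such that $\phi,\phi'$ are continuous in $(t,c,h)$. Moreover, $\phi'>0$ and $\phi<1$ on a half-line $(-\infty,T_0]$, with $T_0$ locally independent of $(c,h)$.
\end{lem}

\begin{proof}
Write $-g(u,v)=a_0u+b_0v+n(u,v)$, where $a_0,b_0>0$, $n(0,0)=0$ and $\nabla n=O((|u|+|v|)^\gamma)$. The equation $z^2-cz=a_0+b_0e^{-zh}$ has a unique positive root $\mu>c$, which is continuous in $(c,h)$. Put $\nu=(1+\gamma/2)\mu$. We solve
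\[
\phi(t)=-\frac1c\int_{-\infty}^t\big(e^{c(t-s)}-1\big)g(\Phi(s))\,ds
\]
in the form $\phi=e^{\mu t}+e^{\nu t}w$, with $w$ in the unit ball of the continuous functions on $(-\infty,T_0]$ that vanish at $-\infty$. The linear part of the right-hand side fixes $e^{\mu t}$ and acts on $w$ with norm at most $(a_0+b_0e^{-\nu h})/(\nu^2-c\nu)<1$. The term coming from $n$ has size and Lipschitz constant $O(e^{\gamma\mu T_0/2})$. For $T_0\ll0$ we thus have a contraction of the ball, locally uniform and continuous in $(c,h)$.

Its fixed point is the only solution of the form $e^{\mu t}+o(e^{\nu t})$, so it does not depend on $T_0$. Since $g<0$ for small positive arguments, $\phi'(t)=-\int_{-\infty}^te^{c(t-s)}g(\Phi(s))\,ds>0$ for $t\le T_0$. The initial value problem extends $\phi$ to $\R$, continuously in the parameters.
\end{proof}

For this solution, define the sets where it overshoots and where it turns back:
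\begin{align*}
\mathcal O&=\{(\tau,c):\ \phi(t)>1\text{ and }\phi'>0\text{ on }(-\infty,t]\text{ for some }t\},\\
\mathcal R&=\{(\tau,c):\ \phi'(t)<0\text{ and }\phi<1\text{ on }(-\infty,t]\text{ for some }t\}.
\end{align*}
They are disjoint and, by Lemma \ref{out}, open in $[0,\infty)\times(0,\infty)$.

\begin{lem}\label{tri}
If $(\tau,c)\notin\mathcal O\cup\mathcal R$, then $\phi$ is a wavefront with $\phi'>0$. Moreover, {\bf (M)} holds.
\end{lem}

\begin{proof}
Let $(-\infty,T)$ be the maximal half-line on which $\phi'>0$ and $\phi<1$. If $T=\infty$, then $\phi(+\infty)$ is a zero of $F$. It exceeds $e_2$ by Lemma \ref{est}(a), so $\phi$ is a wavefront. If $T<\infty$ and $\phi'(T)>0$, then $\phi(T)=1$ and $(\tau,c)\in\mathcal O$.

It remains to consider $\phi'(T)=0$. Put $(u,v)=\Phi(T)$, so that $g(u,v)=-\phi''(T)\ge0$. We claim that $u<1$ and $\phi''(T)<0$, whence $(\tau,c)\in\mathcal R$. For $h=0$ this holds because an equilibrium cannot be reached in finite time. For $h>0$, (\ref{sgn}) gives $\kappa<v<u$. Hence $F(u)>g(u,v)\ge0$, and so $u<1$. If $\phi''(T)=0$, then $\phi'''(T)=-g_2(u,v)\phi'(T-h)<0$, which would make $\phi'$ negative just before $T$. This proves the claim.

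For {\bf (M)}, let $\phi$ be any monotone wavefront with $h>0$, and suppose $\phi'(t)=0$. Then $\phi''(t)=0$, and $\phi(t)>0$ by forward uniqueness. So $\phi(t-h)>\kappa$ by (\ref{sgn}), and $0\le\phi'''(t)=-g_2(\Phi(t))\phi'(t-h)$ forces $\phi'(t-h)=0$. Repeating the argument gives $\phi(t-jh)>\kappa$ for all $j\ge1$, which is absurd. The case $h=0$ is clear.
\end{proof}

\section{The profile equation under assumption (U$^*$)}\label{SV}

Assume {\bf (B)} and {\bf (U$^*$)}. Equation (\ref{ode}) reads $-L\phi=N(\Phi)$, where
\[
Ly=y''-cy'+ay+by(\cdot-h),\qquad N(u,v)=g(u,v)-au-bv .
\]
Its linearization along $\phi$ is $L+M$, where $My=N_1(\Phi)y+N_2(\Phi)y(\cdot-h)$. On $\triangle$ we have $N_1,N_2\ge0$. Put $m=|a+b|$. The sum $N_1+N_2$ equals $m+F'(0)<m$ at $(0,0)$ and vanishes at $(1,1)$. So there are $\eta>0$ and $\theta<1$ such that
\begin{equation}\label{cor}
N_1+N_2\le\theta m\quad\text{on the corners }\triangle\cap\{u\le\eta\}\text{ and }\triangle\cap\{v\ge1-\eta\}.
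\end{equation}
The function $\chi$ has exactly one positive zero $\Lambda$, and $\Lambda>c$. Dividing it out gives
\[
L=\Big(\frac d{dt}-\Lambda\Big)V,\qquad Vy(t)=y'(t)+(\Lambda-c)y(t)+\int_0^hk(s)y(t-s)\,ds,
\]
where $k(s)=|b|e^{-\Lambda(h-s)}>0$. The symbol of $V$ is the convex function
\[
\hat V(z)=\frac{\chi(z)}{z-\Lambda}=z+\Lambda-c+\int_0^hk(s)e^{-zs}\,ds,
\]
which is positive for $z\ge0$. For $(c,h)\in\D$ let $\lambda<0$ be its largest real zero. By convexity, $\lambda$ is continuous on $\D$.

\begin{lem}\label{osc}
If $(c,h)\notin\D$, then for every wavefront $\phi-1$ takes both signs on each half-line $[T,\infty)$. In particular, monotone wavefronts have $(c,h)\in\D$.
\end{lem}

\begin{proof}
Here $h>0$. Suppose that $y=\pm(\phi-1)$ is eventually nonnegative. It solves $y''-cy'+a(t)y+b(t)y(t-h)=0$ with $a(t)\to a$, $b(t)\to b$. Within this proof, replace $a,b$ by slightly larger negative numbers for which $\chi$ still has no negative zero. Then $Ly\ge0$ eventually. So $e^{-\Lambda t}Vy$ increases to $0$, and for large $t$
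\begin{equation}\label{neg}
-y'(t)\ge(\Lambda-c)y(t)+\int_0^hk(s)y(t-s)\,ds .
\end{equation}
Thus $y$ is eventually nonincreasing. It cannot vanish on a maximal half-line $[t_1,\infty)$, since then $g(1,\phi(t-h))=0$ for $t\ge t_1$, and $g_2(1,1)\ne0$ would give $\phi=1$ slightly to the left of $t_1$. So $y>0$ eventually.

Let $x=\liminf_{t\to\infty}(-y'/y)\ge0$. If $x<\infty$, dividing (\ref{neg}) by $y(t)$ gives $\hat V(-x)\le0$, so $\chi$ has a negative zero, a contradiction. If $x=\infty$, then $y(t-h/4)/y(t)\to\infty$. But (\ref{neg}) implies $-y'(t)\ge d\,y(t-h/2)$ with a constant $d>0$. Integration over $[t,t+h/4]$ gives $y(t)\ge\frac{dh}4y(t-h/4)$, again a contradiction.
\end{proof}

\begin{lem}\label{ker}
For $(c,h)\in\D$ there is a function $K>0$ such that $e^{-\lambda t}K(t)$ is nondecreasing and
\begin{equation}\label{lap}
\int_\R K(t)e^{-\nu t}\,dt=\frac1{|\chi(\nu)|},\qquad\lambda<\nu\le0 .
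\end{equation}
For $f\in C_b(\R)$, the convolution $K*f$ is the only solution of $-Ly=f$ in $C_b^2(\R)$.
\end{lem}

\begin{proof}
Let $y_0$ solve $Vy_0=0$ for $t>0$, with $y_0(0)=1$ and $y_0=0$ for $t<0$. Since $\hat V(\lambda)=0$, the function $q=e^{-\lambda t}y_0$ satisfies
\[
q'(t)=\int_0^hk(s)e^{-\lambda s}\big(q(t)-q(t-s)\big)\,ds,\qquad t>0 .
\]
If $h>0$, then $q'(0+)>0$ and $q'$ cannot have a first zero. If $h=0$, then $q'=0$. So $q$ is nondecreasing and $y_0\ge0$. The Laplace transform of $y_0$ is $1/\hat V$. By Landau's theorem \cite[Chapter II]{Wid}, the transform of a nonnegative function converges to the right of its largest real singularity, here for $z>\lambda$.

Put $K(t)=\int_0^\infty e^{-\Lambda s}y_0(t+s)\,ds$. This function is positive and satisfies (\ref{lap}), and $e^{-\lambda t}K(t)=\int_0^\infty e^{(\lambda-\Lambda)s}q(t+s)\,ds$ is nondecreasing. By the factorization of $L$ we have $-L(K*f)=f$. Uniqueness holds because $L$ commutes with convolution.
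\end{proof}

Since $\int K=1/m$, we obtain a maximum principle. Write $w^-=\max\{-w,0\}$.

\medskip
\noindent{\bf (MP)} \emph{If $w=K*f$ with $f\in C_b(\R)$ and $f\ge-\theta m\sup w^-$, then either $w>0$ or $w\equiv f\equiv0$.}
\medskip

\noindent Indeed, $\sup w^-\le\theta\sup w^-$. Hence $w^-=0$ and $f\ge0$, and $K$ is positive.

\begin{lem}\label{slide}
Let $\phi$ be a monotone wavefront with parameters $(c,h)$. Then:
\begin{itemize}
\item[(a)] $\phi'>0$;
\item[(b)] every monotone wavefront with the same $h$ has speed $c$ and is a translate of $\phi$;
\item[(c)] if $\psi\in C^2_b(\R)$, $\sigma\in\R$ and $(L+M)\psi=\sigma\phi'$, then $\sigma=0$ and $\psi\in\R\phi'$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{osc}, $(c,h)\in\D$. Thus $\phi'=K*M\phi'$ with $M\phi'\ge0$, and (a) follows. Choose $R>0$ with $\phi(-R)\le\eta$ and $\phi(R-h)\ge1-\eta$, and put $J=[-R-h,R]$.

(b) Let $(\tilde c,\tilde\phi)$ be the other wavefront. By symmetry we may assume $\tilde c\le c$. Translate $\tilde\phi$ so that $w=\tilde\phi-\phi$ has minimum $0$ on $J$. Then
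\[
w=K*f,\qquad f=N(\tilde\Phi)-N(\Phi)+(c-\tilde c)\tilde\phi'\ge N(\Psi)-N(\Phi),
\]
where $\Psi\in\triangle$ is the componentwise minimum of $\Phi$ and $\tilde\Phi$. For $|t|\le R$ we have $\Psi=\Phi$. For $|t|>R$ the points $\Psi$ and $\Phi$ lie in the same corner, because both profiles increase and $w(R-h)\ge0$. So (\ref{cor}) gives $f\ge-\theta m\sup w^-$. Since $w$ has a zero, {\bf (MP)} yields $w\equiv f\equiv0$, and hence $\tilde c=c$.

(c) We may assume $\sigma\ge0$. Choose $s$ so that $w=s\phi'-\psi$ has minimum $0$ on $J$. Then $w=K*(Mw+\sigma\phi')$, and {\bf (MP)} applies in the same way.
\end{proof}

\begin{lem}\label{near}
Let $\phi_0$ be a monotone wavefront with parameters $(c_0',h_0)$. Every wavefront $\phi$ with $(c,h)\in\D$, such that $(\phi,c,h)$ is sufficiently close to $(\phi_0,c_0',h_0)$ in $C^1_b(\R)\times\R^2$, is monotone.
\end{lem}

\begin{proof}
Put $\psi=\phi'$ and $f=M\psi$, so that $\psi=K*f$. All constants and strict inequalities below are uniform in a small neighborhood of $(\phi_0,c_0',h_0)$. Fix $\nu<0$ with $(1+\gamma)\nu<\lambda<\nu$. The coefficients of $M$ are bounded, and are as small as we wish on a fixed right half-line. So, by (\ref{lap}), there is $C$ such that any bound $|\psi|\le Ae^{\nu t}+A'$ on $\R$ implies $|\psi|\le(C+A/2)e^{\nu t}+A'/2$. Iteration gives $|\psi|\le2Ce^{\nu t}$. Hence $1-\phi=O(e^{\nu t})$ and, by H\"older continuity of $\nabla N$, $f=O(e^{(1+\gamma)\nu t})$ for $t\ge0$.

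For $\phi_0$ the function $f$ is nonnegative and not identically zero. So there are a compact interval $J$ and $d>0$ with $\int_Je^{-\lambda s}f\,ds>d$. Take $R$ so large that $J\subset[-R,R]$, that $\int_R^\infty e^{-\lambda s}|f|\,ds<d$, and that $g_2>0>g_1+g_2$ at $\Phi(t)$ for $t\le-R$. After shrinking the neighborhood, $\psi>0$ on $[-R,R]$ and $\phi(R)<1$.

At a negative minimum of $\psi$ on $(-\infty,-R]$ we would have
\[
0=\psi''+g_1\psi+g_2\psi(t-h)\ge(g_1+g_2)\psi>0 .
\]
Thus $\psi\ge0$ on $(-\infty,R]$. On this half-line, therefore, $\Phi\in\triangle$ and $f\ge0$. Since $K_\lambda(t):=e^{-\lambda t}K(t)$ is positive and nondecreasing, for every $t$
\begin{align*}
e^{-\lambda t}\psi(t)&=\int_\R K_\lambda(t-s)e^{-\lambda s}f(s)\,ds\\
&\ge K_\lambda(t-R)\Big(\int_{-\infty}^Re^{-\lambda s}f\,ds-\int_R^\infty e^{-\lambda s}|f|\,ds\Big)>0 .\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

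\subsection{The global family under assumption (U)}\label{PA}

We use a standard fact from two-parameter shooting, cf.\ \cite{MS}.

\begin{lem}\label{top}
Let two disjoint, relatively open subsets of a closed rectangle contain its top and bottom sides, respectively. Then the complement $Z$ of their union contains a connected set that meets the left side $A$ and the right side $B$.
\end{lem}

\begin{proof}
Otherwise, by Whyburn's separation lemma \cite[Chapter I]{Why}, the compact set $Z$ is a disjoint union of compact sets $Z_A\supset Z\cap A$ and $Z_B\supset Z\cap B$. Put $f_1=\operatorname{dist}(\cdot,Z_A\cup A)-\operatorname{dist}(\cdot,Z_B\cup B)$. Put $f_2=\pm\operatorname{dist}(\cdot,Z)$, with opposite signs on the two open sets. These functions are continuous. The first has opposite signs on the vertical sides, and the second on the horizontal sides. By the Poincar\'e--Miranda theorem they have a common zero. But $f_2$ vanishes only on $Z$, where $f_1\ne0$.
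\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Z$ be the complement of $\mathcal O\cup\mathcal R$ in $[0,\infty)\times(0,\infty)$. By Lemmas \ref{out} and \ref{tri}, the solutions $\phi(\cdot\,;c,c\tau)$, $(\tau,c)\in Z$, form a continuous family of wavefronts with $\phi'>0$.

By Lemma \ref{est}(b), all points with $c>\bar c$ belong to $\mathcal O$. By Lemma \ref{est}(c) and {\bf (I)}, for each $n$ there is $c_n>0$ such that $[0,n]\times(0,c_n]\subset\mathcal R$. Lemma \ref{top}, applied to $[0,n]\times[c_n,\bar c+1]$, gives a connected subset of $Z$ joining $\tau=0$ to $\tau=n$. It contains $(0,c_0)$, because the speed is unique for $\tau=0$.

So the component $\Gamma$ of $(0,c_0)$ in $Z$ meets every line $\tau=\mathrm{const}$. It is closed, and it is compact over compact intervals of delays. Wherever it is a graph, it is therefore the graph of a continuous function.
\end{proof}

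\subsection{Local continuation under assumption (U$^*$)}\label{PL}

\begin{lem}\label{loc}
Let $\phi_0$ be a monotone wavefront with parameters $(c_0',h_0)$. For $h\ge0$ near $h_0$ there are wavefronts $(c,\phi)$ with $\phi(0)=\phi_0(0)$, which depend continuously on $h$ in $\R\times C_b^2(\R)$ and equal $(c_0',\phi_0)$ at $h=h_0$.
\end{lem}

\begin{proof}
Let $Y$ be the space of continuous functions vanishing at $\pm\infty$, and let $X=\{\zeta:\zeta,\zeta',\zeta''\in Y\}$. With $\phi=\phi_0+\zeta$, consider the map
\[
(\zeta,c,h)\mapsto\big(\phi''-c\phi'+g(\Phi),\ \zeta(0)\big)\in Y\times\R,\qquad\zeta\in X .
\]
It is continuous, and so is its derivative in $(\zeta,c)$. At $(0,c_0',h_0)$ this derivative is $(\psi,\sigma)\mapsto((L+M)\psi-\sigma\phi_0',\,\psi(0))$, which is injective by Lemma \ref{slide}(a),(c).

By Lemma \ref{ker}, $L:X\to Y$ is invertible. Using a cutoff and (\ref{cor}), write $M=M'+M''$, where $\|M'L^{-1}\|\le\theta$ and $M''$ has compactly supported coefficients. Then $L+M'$ is invertible and $M'':X\to Y$ is compact. By the Fredholm alternative the derivative is invertible, and the implicit function theorem applies.
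\end{proof}

\subsection{Global continuation under assumption (U$^*$)}\label{PB}

\begin{proof}[Proof of Theorem \ref{B}]
Lemmas \ref{osc} and \ref{slide} give uniqueness, $\phi_h'>0$ and $(c(h),h)\in\D$. Let $E\ni0$ be the set of all $h$ for which a monotone wavefront exists, and normalize $\phi_h(0)=e_2/2$. By Lemma \ref{est}(b), $c(h)\le\bar c$.

\emph{Compactness.} Suppose $h_j\in E$, $h_j\to h$ and $c(h_j)\to c>0$. A subsequence of $\phi_{h_j}$ converges in $C^2_{\rm loc}$ to a nondecreasing solution $\phi$ of (\ref{ode}) with $\phi(0)=e_2/2$. Its limits are zeros of $F$, and Lemma \ref{est}(a) excludes $\phi(+\infty)=e_2$. Thus $h\in E$ and, by uniqueness, $c=c(h)$ and $\phi_{h_j}\to\phi_h$.

\emph{Continuity.} Let $h_0\in E$. If $(c(h_0),h_0)\in\operatorname{Int}\D$, the wavefronts of Lemma \ref{loc} are monotone by Lemma \ref{near}. So $E$ contains all $h\ge0$ near $h_0$, and the family is continuous at $h_0$. This applies to $h_0=0$, whence $h_*>0$. If $(c(h_0),h_0)\in\partial\D$, then (\ref{up}) and the closedness of $\D$ give $\liminf_{h\to h_0}c(h)\ge c(h_0)>0$. Continuity then follows from compactness.

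\emph{The end of the branch.} If $h_*=\infty$, then $\tau(h)\ge h/\bar c\to\infty$. If $h_*<\infty$ and $h_*\notin H$, compactness forces $c(h)\to0$, and again $\tau(h)\to\infty$. This is case (i).

If $h_*\in H$, there are $h_j\downarrow h_*$ with $h_j\notin E$. Lemma \ref{loc} provides wavefronts with parameters $(c_j,h_j)\to(c(h_*),h_*)$, and they are not monotone. By Lemma \ref{near}, $(c_j,h_j)\notin\D$ for large $j$. By Lemma \ref{osc}, these wavefronts oscillate around $1$. Finally, $(c(h_*),h_*)\in\partial\D$, so $c(h_*)=clin(\tau_*)$ and $\tau_*>\tau_\#$. With $\tau_j=h_j/c_j$, this is case (ii).

In both cases the statement about the delays covered follows from $\tau(0)=0$ and the continuity of $\tau(h)$.
\end{proof}

\end{document}
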